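\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Bilinear pseudo-differential operators of $S_{0,0}$-type]
{A characterization of the Kato--Ponce type inequality for bilinear
pseudo-differential operators of $S_{0,0}$-type on Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

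\keywords{Besov spaces, bilinear H\"ormander classes, endpoint estimates,
Kato--Ponce type inequality}
\subjclass[2020]{35S05, 42B15, 42B35}

\begin{abstract}
We find necessary and sufficient conditions for the Kato--Ponce type inequality
for bilinear pseudo-differential operators of $S_{0,0}$-type on Besov spaces.
No relation is assumed among the order of the symbols and the exponents of the
five spaces involved, and all borderline cases are decided. In particular, we
determine when these operators map a product of two Besov spaces into a third.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

This paper concerns two classes of bilinear symbols. For $m\in\R$, a smooth
function $\sigma$ on $(\R^n)^3$ belongs to the H\"ormander class $BS^m_{0,0}$ if
all of its derivatives satisfy
\[
|\partial_x^\alpha\partial_{\xi_1}^{\beta_1}\partial_{\xi_2}^{\beta_2}
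\sigma(x,\xi_1,\xi_2)|\le C_{\alpha,\beta_1,\beta_2}(1+|\xi_1|+|\xi_2|)^m .
\]
Replacing the weight on the right by $(1+|\xi_1|)^{m_1}(1+|\xi_2|)^{m_2}$ gives
the class $BS^{(m_1,m_2)}_{0,0}$. The associated operator acts on Schwartz
functions by
\[
T_\sigma(f_1,f_2)(x)=\frac1{(2\pi)^{2n}}\int_{(\R^n)^2}e^{ix\cdot(\xi_1+\xi_2)}
\sigma(x,\xi_1,\xi_2)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,d\xi_1d\xi_2 .
\]

B\'enyi--Torres \cite{BT} observed that the Calder\'on--Vaillancourt theorem
\cite{CV} has no direct analogue for $BS^0_{0,0}$. The critical order for
boundedness on Lebesgue and local Hardy spaces was found by Miyachi--Tomita
\cite{MT} and, without the H\"older relation, by Kato--Miyachi--Tomita
\cite{KMT}. Hamada--Shida--Tomita \cite{HST} determined the Besov spaces
$B^0_{p,q}$ into which the operators of order $-n/2$ map $L^2\times L^2$.

We turn to estimates modelled on the Kato--Ponce inequality \cite{KP,GO}.
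Take a target space $B^s_{p,q}$ and four further Besov spaces
\[
B_i(\theta)=B^{s_i(\theta)}_{p_i(\theta),q_i(\theta)},\qquad i=1,2,\quad\theta=0,1,
\]
with real smoothness indices and all other exponents in $(0,\infty]$. We say that
\begin{equation}\label{KP}
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim
\|f_1\|_{B_1(0)}\|f_2\|_{B_2(0)}+\|f_1\|_{B_1(1)}\|f_2\|_{B_2(1)}
\end{equation}
holds for a symbol class if it holds for each $\sigma$ in the class, with a
constant independent of $f_1,f_2\in\Sh(\R^n)$. If the exponents do not depend on
$\theta$, this is the boundedness
\begin{equation}\label{one}
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim
\|f_1\|_{B^{s_1}_{p_1,q_1}}\|f_2\|_{B^{s_2}_{p_2,q_2}}.
\end{equation}
After the work of Naibo--Thomson \cite{NT}, Shida proved the following two
theorems.

\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{S1}}]
Assume that, for $\theta=0,1$,
\begin{equation}\label{old}
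1\le p\le2\le p_1,p_2,\quad \frac1p\le\frac1{p_1}+\frac1{p_2},\quad
\frac1q=\frac1{q_1}+\frac1{q_2},\quad s=s_1+s_2 .
\end{equation}
Then \eqref{KP} holds for $BS^{-n/2}_{0,0}$ if $\min\{s_i(0),s_i(1)\}<n/2$,
$i=1,2$, and $s>-n/2$. The corresponding non-strict inequalities are necessary.
\end{thmA}

To state the second one, we put
\[
a_i=s_i-\max\Big\{\frac n{p_i},\frac n2\Big\},\qquad
b=s-\min\Big\{\frac np,\frac n2\Big\},\qquad
\gamma=\frac1{p_1}+\frac1{p_2}-\frac1p .
\]

\begin{thmB}[{\cite[Theorems 1.1 and 1.2]{S2}}, bilinear case]
Let $m=a_1+a_2-b$, $\gamma\ge0$ and $1/q\le1/q_1+1/q_2$. Then \eqref{one} holds
for $BS^m_{0,0}$ if $a_1<0$, $a_2<0$ and $b>-n$. The corresponding non-strict
inequalities are necessary.
\end{thmB}

Theorem A has a version for $BS^{(m_1,m_2)}_{0,0}$ in \cite{S1}, and Theorem B
has one for Sobolev spaces in \cite{S3}. As far as we know, these are the best
results available. They leave the borderline cases open, and they assume
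relations among the exponents. Our aim is to decide \eqref{KP} for every choice
of the parameters. We treat only bilinear operators, whereas \cite{S2} also
covers multilinear ones.

Extend $s_i$, $1/p_i$ and $1/q_i$ to affine functions of $\theta\in[0,1]$. Then
$\gamma$ is affine, and $a_i$ is concave and piecewise affine. We call $\theta$
\emph{$i$-regular} if $0<\theta<1$ and $a_i$ is differentiable at $\theta$. Put
\[
(\lambda_i,\delta_i)=
\begin{cases}
\big(a_i'(\theta),(1/p_i)'\big)&\text{if $\theta$ is $i$-regular},\\
(0,0)&\text{otherwise}.
\end{cases}
\]
We call $\theta$ \emph{resonant} if $(\lambda_1,\lambda_2)=c(\delta_1,\delta_2)$
for some $c\in\R$ with $c\gamma(\theta)=0$.

Two more functions $r$ and $t$ of $\theta$ are needed. They will be the exponents
of a Lorentz space. Let $r=\max\{p_2,q_2\}$ at the points where
$a_2=\lambda_2=0$, and $r=p_2$ elsewhere. Let
\[
\Sigma=\{\theta\in[0,1]:\ a_2>0,\ \text{or}\ a_2=0\text{ and }q_2\le1\}.
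\]
We put $t=0$, $1/t=\infty$, if $\theta$ is an interior point of $\Sigma$ in $\R$
at which $1/r$ has a nonzero derivative. At all other points we put $t=r$ if
$\delta_2=0$, and $t=q_2$ if $\delta_2\ne0$.

The following conditions on a point $\theta$ govern the high-high, high-low and
low-high frequency interactions. All functions in them are evaluated at $\theta$.

\medskip\noindent
\textbf{(HH)} We have $\gamma\ge0$ and $a_1+a_2\ge m+\max\{b,-n\}$. If the latter
is an equality, then the following are also required.
\begin{itemize}
\item[(a)] If $\theta$ is resonant, then $1/q_1+1/q_2\ge1/q$ when $b>-n$, and
$1/q_1+1/q_2\ge1/p$ when $b\le-n$.
\item[(b)] If $b\le-n$ and $\lambda_1=\lambda_2=0$, then $1/q_1+1/q_2\ge1$.
\item[(c)] If $b=-n$, then $q=\infty$.
\end{itemize}

\noindent
\textbf{(HL)} We have $\gamma\ge0$ and $a_1+\min\{a_2,0\}\ge m+b$. If the latter
is an equality, then the following are also required.
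\begin{itemize}
\item[(a)] If $a_2<0$ and $\theta$ is resonant, then $1/q_1+1/q_2\ge1/q$.
\item[(b)] If $a_2\ge0$ and $\lambda_1=0$, then $q_1\le q$.
\item[(c)] If $a_2=\lambda_2=0$, then $1/q_2\ge\max\{1,\,1/p-1/p_1\}$.
\item[(d)] If $a_2\ge0$ and $1/p=1/p_1+1/r$, then $t\le r$ when $\delta_1=0$, and
$1/q_1+1/t\ge1/q$ when $\delta_1\neq0$.
\end{itemize}

\noindent
\textbf{(LH)} This is (HL) with the indices $1$ and $2$ interchanged, also in the
definitions of $r$, $\Sigma$ and $t$.

\medskip
Our main result consists of the next two theorems.

\begin{thm}\label{main1}
Let $m\in\R$. If each of {\rm(HH)}, {\rm(HL)} and {\rm(LH)} is satisfied at some
point of $[0,1]$, then \eqref{KP} holds for $BS^m_{0,0}$. The three points may be
different.
\end{thm}

\begin{thm}\label{main2}
Let $m\in\R$. If \eqref{KP} holds for $BS^m_{0,0}$, then each of {\rm(HH)},
{\rm(HL)} and {\rm(LH)} is satisfied at some point of $[0,1]$.
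\end{thm}

We make three comments. First, the theorems also settle the problem for
$BS^{(m_1,m_2)}_{0,0}$ with arbitrary $m_1,m_2\in\R$. The operators of this class
are exactly $T_\tau((I-\Delta)^{m_1/2}f_1,(I-\Delta)^{m_2/2}f_2)$ with
$\tau\in BS^0_{0,0}$. By the lifting property \cite[Theorem 2.3.8]{Tr}, one only
has to take $m=0$ and replace $s_i$ by $s_i-m_i$.

Secondly, for constant exponents we have $\lambda_i=\delta_i=0$ and $t=r$. Hence
Theorem B becomes part of the following equivalence.

\begin{cor}\label{cor1}
The estimate \eqref{one} holds for $BS^m_{0,0}$ if and only if $\gamma\ge0$ and
both of the following are true.
\begin{enumerate}
\item $a_1+a_2\ge m+\max\{b,-n\}$. In the case of equality,
$1/q_1+1/q_2\ge1/q$ if $b>-n$; $1/q_1+1/q_2\ge\max\{1,1/p\}$ if $b\le-n$; and
$q=\infty$ if $b=-n$.
\item For $(i,j)=(1,2),(2,1)$, we have $a_i+\min\{a_j,0\}\ge m+b$. In the case of
equality, $1/q_1+1/q_2\ge1/q$ if $a_j<0$; $q_i\le q$ if $a_j\ge0$; and
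$1/q_j\ge\max\{1,1/p-1/p_i\}$ if $a_j=0$.
\end{enumerate}
\end{cor}

Thus every borderline of Theorem B is attained for suitable $q,q_1,q_2$. For
example, the operators of order $-n/2$ map $L^2\times B^{n/2}_{2,1}$ to
$B^{n/2}_{1,2}$, and $B^{-n/4}_{2,2}\times B^{-n/4}_{2,2}$ to
$B^{-n/2}_{1,\infty}$. Conditions of a similar shape are known for pointwise
multiplication; see Johnsen \cite{J}.

Finally, the gap in Theorem A is closed as follows.

\begin{cor}\label{cor2}
Assume \eqref{old} for $\theta=0,1$. Then \eqref{KP} holds for $BS^{-n/2}_{0,0}$
if and only if $\min\{s_i(0),s_i(1)\}<n/2$ for $i=1,2$ and one of the following
is true:
\begin{enumerate}
\item $s>-n/2$;
\item $s=-n/2$, $q=\infty$, $s_1(0)\ne s_1(1)$, and either $p_1(0)=p_1(1)$ or
$\gamma\not\equiv0$.
\end{enumerate}
\end{cor}

In case (2) the sum of the two products suffices although neither product does.
For instance, for $\sigma\in BS^{-n/2}_{0,0}$,
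\[
\|T_\sigma(f_1,f_2)\|_{B^{-n/2}_{1,\infty}}\lesssim
\|f_1\|_{B^{-n/2}_{2,\infty}}\|f_2\|_{B^0_{2,\infty}}
+\|f_1\|_{B^0_{2,\infty}}\|f_2\|_{B^{-n/2}_{2,\infty}}.
\]
The analogous inequality with target $B^{-n/2}_{2,\infty}$, and with
$B^0_{\infty,\infty}$ in place of $B^0_{2,\infty}$, is false. Condition (HL)(d)
plays no role in the two corollaries, but it cannot be dropped. It is the reason
why, for the same class,
\[
\|T_\sigma(f_1,f_2)\|_{B^0_{2,q}}\lesssim
\big(\|f_1\|_{B^{-n}_{2,\infty}}+\|f_1\|_{B^0_{\infty,\infty}}\big)
\|f_2\|_{B^{2n}_{4,\infty}}
\]
holds exactly when $q\ge4$.

The paper is arranged as follows. Section \ref{sec2} fixes notation. Section
\ref{sec3} transfers the problem to positive operators on sequences. Theorem
\ref{main1} is proved in Section \ref{sec4}, and Theorem \ref{main2} and
Corollary \ref{cor2} in Section \ref{sec5}.

%=====================================================================
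\section{Preliminaries}\label{sec2}

We write $A\lesssim B$ for $A\le CB$ with an inessential constant $C$, and
$A\approx B$ if also $B\lesssim A$. We use $\N_0=\{0,1,\dots\}$,
$\la x\ra=(1+|x|^2)^{1/2}$, $Q=[0,1)^n$ and
$\F f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The cardinality of a
finite set $Y$ is $|Y|$, and $B(z,R)$ is the closed ball.

Take a smooth $\psi_0$ supported in $B(0,3/2)$ and equal to $1$ on $B(0,5/4)$.
Put $\psi_k=\psi_0(2^{-k}\cdot)-\psi_0(2^{-k+1}\cdot)$ for $k\ge1$, and
$\Delta_kf=\psi_k(D)f=\F^{-1}[\psi_k\widehat f]$. On the annulus
$3/4\le2^{-k}|\xi|\le5/4$, the function $\psi_k$ equals $1$ and the other
$\psi_{k'}$ vanish. The Besov quasi-norm is
\[
\|f\|_{B^s_{p,q}}=\big\|2^{ks}\|\Delta_kf\|_{L^p}\big\|_{\ell^q_k(\N_0)}.
\]

For functions on $\Z^n$, $\|\cdot\|_u$ and $\|\cdot\|_{u,v}$ denote the
quasi-norms of $\ell^u$ and of the Lorentz space $\ell^{u,v}$, with
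$\ell^{\infty,\infty}=\ell^\infty$. Let $0<u^\pm,v\le\infty$, $u^+\ne u^-$ and
$2/u=1/u^++1/u^-$. Then $(\ell^{u^-},\ell^{u^+})_{1/2,v}=\ell^{u,v}$
(see \cite[Sections 3.11 and 5.3]{BL}). In terms of the $J$- and $K$-methods,
\begin{gather}
\Big\|\sum_{\mu\in\Z}g_\mu\Big\|_{u,v}\lesssim
\Big\|\max_\pm2^{\mp\mu}\|g_\mu\|_{u^\pm}\Big\|_{\ell^v_\mu},\label{Jm}\\
\Big\|\inf_{g=g^++g^-}\sum_\pm2^{\pm\mu}\|g^\pm\|_{u^\pm}\Big\|_{\ell^v_\mu}
\lesssim\|g\|_{u,v}.\label{Km}
\end{gather}
A special case of \eqref{Jm} is
\begin{equation}\label{GN}
\|g\|_{u,v}\lesssim(\|g\|_{u^+}\|g\|_{u^-})^{1/2}.
\end{equation}
Summing two geometric series, we also have, for $\lambda\ne0$ and
$0<\tau\le\infty$,
\begin{equation}\label{geo}
\Big\|\min_\pm2^{\mp\lambda k}A^\pm\Big\|_{\ell^\tau_k(\Z)}\lesssim(A^+A^-)^{1/2},
\qquad A^\pm\ge0 .
\end{equation}

An \emph{array} is a nonnegative function $F=(F_k(y))$ on $\N_0\times\Z^n$, and
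$F_k$ is its $k$th \emph{row}. We put $F_k=0$ for $k<0$, and
$\|F_k\|_{\ell^v(\ell^u)}=\big\|\|F_k\|_u\big\|_{\ell^v_k}$. From two arrays we
form
\[
H^{\HL}_\ell=2^{\ell(m+b)}F_\ell\sum_{k\le\ell}G_k,\qquad
H^{\HH}_\ell=2^{\ell(b+n)}\sum_{k\ge\ell}2^{k(m-n)}F_kG_k ,\qquad \ell\in\N_0.
\]
Their $\ell^q(\ell^p)$ quasi-norms are denoted by $\Lambda_{\HL}(F,G)$ and
$\Lambda_{\HH}(F,G)$.

%=====================================================================
\section{Key lemmas}\label{sec3}

The first lemma dominates $T_\sigma$ by these positive operators. Its proof uses
the decomposition into unit frequency cubes and the $\ell^2$ convolution
estimates of \cite{HST,S1,S2}. For the borderline cases, we have to keep the
spatial variable until the dyadic pieces have been summed.

\begin{lem}\label{upper}
Let $\sigma\in BS^m_{0,0}$. For $f_1,f_2\in\Sh$ there are arrays $F,G$ such that
\begin{equation}\label{up1}
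\|2^{ka_1}F_k\|_{\ell^{q_1}(\ell^{p_1})}\lesssim\|f_1\|_{B_1(\theta)},\qquad
\|2^{ka_2}G_k\|_{\ell^{q_2}(\ell^{p_2})}\lesssim\|f_2\|_{B_2(\theta)}
\end{equation}
at every $\theta\in[0,1]$, and
\begin{equation}\label{up2}
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim
\Lambda_{\HH}(F,G)+\Lambda_{\HL}(F,G)+\Lambda_{\HL}(G,F).
\end{equation}
\end{lem}

\begin{proof}
Fix $M$ with $M\min\{1,p_i(\theta)\}>2n$ for all $i,\theta$, and a large integer
$d_0=d_0(n)$. Set
\[
F^\circ_k(y)=2^{kn/2}\Big(\int\la y-z\ra^{-M}|\Delta_kf_1(z)|^2dz\Big)^{1/2},
\qquad F_k=\sum_{|k'-k|\le d_0}F^\circ_{k'},
\]
and define $G^\circ,G$ from $f_2$ in the same way.

Let $u=p_1(\theta)$ and $g=\Delta_kf_1$. By the choice of $M$,
$\|F^\circ_k\|_u\lesssim2^{kn/2}\big\|\|g\|_{L^2(y+Q)}\big\|_{\ell^u_y}$. If
$u\ge2$, the last norm is at most $\|g\|_{L^u}$. If $u<2$, let $I$ run over the
dyadic cubes of side $2^{-k}$. The maximal inequality for band-limited functions
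\cite[Section 1.4.1]{Tr} gives
$\sum_I\sup_I|g|^u\lesssim2^{kn}\|g\|_{L^u}^u$, and so
\[
\sum_y\|g\|^u_{L^2(y+Q)}\le2^{-knu/2}\sum_I\sup_I|g|^u
\lesssim2^{kn(1-u/2)}\|g\|^u_{L^u}.
\]
In both cases $\|F^\circ_k\|_u\lesssim2^{k\max\{n/u,n/2\}}\|g\|_{L^u}$. This
proves \eqref{up1}.

Take $\varphi\in C_c^\infty$ supported in $[-1,1]^n$ with
$\sum_{\nu\in\Z^n}\varphi(\cdot-\nu)=1$. Put $\Box_\nu=\varphi(D-\nu)$ and
\[
U^i_k(\nu,x)=\int\la x-z\ra^{-M}|\Box_\nu\Delta_kf_i(z)|\,dz .
\]
This vanishes unless $\nu$ lies in
$Z_k=\{\nu:\varphi(\cdot-\nu)\psi_k\not\equiv0\}$, and $|Z_k|\lesssim2^{kn}$.
Parseval's identity for the periodization of $(\F^{-1}\varphi)\,g(x-\cdot)$ gives
$\sum_\nu|\Box_\nu g(x)|^2\lesssim\int\la x-z\ra^{-M}|g(z)|^2dz$. Hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{U}
\|U^1_k(\cdot,y)\|_2\lesssim2^{-kn/2}F^\circ_k(y),\qquad
\|U^2_k(\cdot,y)\|_2\lesssim2^{-kn/2}G^\circ_k(y).
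\end{equation}

Let $\widetilde\varphi\in C_c^\infty$ equal $1$ on $\supp\varphi$, and put
$g_i=\Box_{\nu_i}\Delta_{k_i}f_i$. Then
$T_\sigma(g_1,g_2)(x)=e^{i(\nu_1+\nu_2)\cdot x}v(x)$, where
\[
v(x)=\iint K(x,x-z_1,x-z_2)e^{-i(\nu_1\cdot z_1+\nu_2\cdot z_2)}
g_1(z_1)g_2(z_2)\,dz_1dz_2
\]
and $K(x,\cdot,\cdot)$ is the inverse Fourier transform of
$\sigma(x,\nu_1+\eta_1,\nu_2+\eta_2)\widetilde\varphi(\eta_1)\widetilde\varphi(\eta_2)$.
All derivatives of $K$ are
$O(2^{\max\{k_1,k_2\}m}\la z_1\ra^{-M}\la z_2\ra^{-M})$ for $\nu_i\in Z_{k_i}$.
Therefore
\[
|\partial^\alpha v(x)|\lesssim2^{\max\{k_1,k_2\}m}
U^1_{k_1}(\nu_1,x)U^2_{k_2}(\nu_2,x)\qquad\text{for every }\alpha.
\]
Write $\Delta_\ell T_\sigma(f_1,f_2)=\sum_{\mu\in Z_\ell}e^{i\mu\cdot x}h_\mu$
with $h_\mu=e^{-i\mu\cdot x}\Box_\mu\Delta_\ell T_\sigma(f_1,f_2)$. The
contribution of $(g_1,g_2)$ to $h_\mu(x)$ is
\[
\int\Phi_{\mu,\ell}(x-z)e^{i(\nu_1+\nu_2-\mu)\cdot z}v(z)\,dz,\qquad
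\Phi_{\mu,\ell}=\F^{-1}[\varphi\,\psi_\ell(\cdot+\mu)],
\]
and the $\Phi_{\mu,\ell}$ form a bounded subset of $\Sh$. We integrate by parts
in $z$ and use $U^i_k(\nu,z)\lesssim\la z-y\ra^MU^i_k(\nu,y)$. For any $N$, for
$|\alpha|\le n$ and $x\in y+Q$, this gives
\begin{equation}\label{V}
|\partial^\alpha h_\mu(x)|\lesssim V_\mu(y):=\sum_{k_1,k_2}2^{\max\{k_1,k_2\}m}
\big(\la\cdot\ra^{-N}*U^1_{k_1}(\cdot,y)*U^2_{k_2}(\cdot,y)\big)(\mu),
\end{equation}
where the convolutions are on $\Z^n$.

By the Sobolev embedding in an auxiliary variable $z$, for $x\in y+Q$,
\[
\Big|\sum_\mu e^{i\mu\cdot x}h_\mu(x)\Big|^2\lesssim\sum_{|\alpha|\le n}
\int_{y+Q}\Big|\sum_\mu e^{i\mu\cdot x}\partial^\alpha h_\mu(z)\Big|^2dz .
\]
Parseval's identity in $x$ now bounds the $L^2(y+Q)$ norm of
$\Delta_\ell T_\sigma(f_1,f_2)$ by $C\|V_\mu(y)\|_{\ell^2(Z_\ell)}$. Its
$L^\infty(y+Q)$ norm is at most $C2^{\ell n/2}\|V_\mu(y)\|_{\ell^2(Z_\ell)}$. By
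H\"older's inequality,
\[
2^{\ell s}\|\Delta_\ell T_\sigma(f_1,f_2)\|_{L^p(y+Q)}\lesssim
2^{\ell(b+n/2)}\|V_\mu(y)\|_{\ell^2(Z_\ell)} .
\]

By symmetry we consider only the terms of \eqref{V} with $k_1\ge k_2$. We use
\eqref{U} together with either $\ell^2*\ell^1\subset\ell^2$ or
$\ell^2*\ell^2\subset\ell^\infty$. Each term then contributes at most a constant
times
\[
2^{\ell(b+n/2)+k_1m+(\min\{k_2,\ell\}-k_1-k_2)n/2}F^\circ_{k_1}(y)G^\circ_{k_2}(y).
\]
The sum over $|k_1-\ell|\le d_0$ is
$\lesssim\sum_{|k_1-\ell|\le d_0}H^{\HL}_{k_1}(y)$. The sum over $k_1>\ell+d_0$,
$k_1-k_2\le d_0$ is $\lesssim H^{\HH}_\ell(y)$. In the remaining terms, $\ell$ or
$k_1$ exceeds the other two indices by more than $d_0$. Then
$|\mu-\nu_1-\nu_2|\gtrsim2^{\max\{\ell,k_1\}}$, and we gain the factor
$2^{-(N-n-1)\max\{\ell,k_1\}}$. For large $N$, the sum of these terms is
$\lesssim\sum_{k_1}2^{-\ell-k_1}H^{\HL}_{k_1}(y)$. Taking the $\ell^q(\ell^p)$
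quasi-norm, we get \eqref{up2}.
\end{proof}

For the converse we use the classical device of quadratic phases. It allows us to
change the spatial concentration of a function without changing the moduli of its
Fourier coefficients.

\begin{lem}\label{chirp}
Let $0\ne\phi\in\Sh$ with $\supp\widehat\phi\subset B(0,3/8)$. Let
$\chi\in C_c^\infty$ equal $1$ on a unit ball centred at a point of $\Z^n$. For
$k\in\N_0$ and real $j\in[0,k]$, put
\[
P^\chi_{k,j}(x)=2^{-kn}\sum_{\nu\in\Z^n}\chi(2^{-k}\nu)
e^{i2^{-k-j}|\nu|^2}e^{i\nu\cdot x}.
\]
Then $\|\phi P^\chi_{k,j}\|_{L^u}\approx2^{-kn/2-j(n/u-n/2)}$ for
$0<u\le\infty$, uniformly in $k$ and $j$.
\end{lem}

\begin{proof}
Let $\tau=2^{k-j}\ge1$. By Poisson's formula,
$P^\chi_{k,j}(x)=\sum_{y\in\Z^n}w(x+2\pi y)$ with
$w(x)=\int\chi(\eta)e^{i\tau|\eta|^2+i2^kx\cdot\eta}d\eta$. The formula for the
Fourier transform of $e^{i\tau|\eta|^2}$ gives
\[
|w(x)|=C\tau^{-n/2}\Big|\int e^{i2^{j-1}x\cdot z}e^{-i|z|^2/(4\tau)}
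\F^{-1}\chi(z)\,dz\Big|\lesssim\tau^{-n/2}\la2^jx\ra^{-N}
\]
for all $N$, because $e^{-i|z|^2/(4\tau)}\F^{-1}\chi$ stays bounded in $\Sh$.
This proves the upper bounds. For $u=2$, the lower bound follows from the
orthogonality of the functions $\phi e^{i\nu\cdot x}$. For $u\ne2$, bound the
$L^2$ norm by H\"older's inequality between $L^u$ and $L^\infty$ if $u<2$, or
between $L^u$ and $L^1$ if $u>2$, and use the upper bound in the second space.
\end{proof}

A \emph{marked array} is a finitely supported array $F$ together with a real
number $j_k(y)\in[0,k]$, the \emph{mark}, for each nonzero entry. We put
\[
N_i(F;\theta)=\big\|2^{k(s_i-n/2)-j_k(y)(n/p_i-n/2)}F_k(y)\big\|_{\ell^{q_i}(\ell^{p_i})},
\]
with the exponents evaluated at $\theta$.

\begin{lem}\label{lower}
Suppose that \eqref{KP} holds for $BS^m_{0,0}$. Let $\Lambda$ be $\Lambda_{\HL}$
or $\Lambda_{\HH}$. Then all marked arrays satisfy
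\[
\Lambda(F,G)\lesssim N_1(F;0)N_2(G;0)+N_1(F;1)N_2(G;1).
\]
\end{lem}

\begin{proof}
For fixed $f_1,f_2$, the map $\sigma\mapsto T_\sigma(f_1,f_2)$ is continuous from
the Fr\'echet space $BS^m_{0,0}$ to $\Sh$. Hence the symbols that satisfy
\eqref{KP} with a given constant form a closed set. By Baire's theorem, the
constant is uniform on bounded sets of symbols.

Take $0\ne\phi\in\Sh$ with $\supp\widehat\phi\subset B(0,1/8)$. Take smooth
functions $\varphi,\chi$ with values in $[0,1]$, such that $\varphi=1$ on
$B(0,1/8)$, $\supp\varphi\subset B(0,1/4)$, $\chi=1$ on $B(0,1)$ and
$\supp\chi\subset B(0,2)$. With $e_1=(1,0,\dots,0)$, put
$\chi_1=\chi(2^{-6}(\cdot-2^{10}e_1))$. In the two cases, define $\chi_0,\chi_2$
and a set $\mathcal D$ of triples $(\ell,k_1,k_2)\in\N_0^3$ by
\begin{align*}
\HL:&\quad\chi_0=\chi(\cdot-2^{10}e_1),&&\chi_2=\chi(\cdot-2^4e_1),
&&\mathcal D=\{k_2\le k_1=\ell\},\\
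\HH:&\quad\chi_0=\chi(\cdot-2^4e_1),&&\chi_2=\chi(\cdot+2^{10}e_1),
&&\mathcal D=\{\ell\le k_1=k_2\}.
\end{align*}
For each $i$, the sets $2^k\supp\chi_i+B(0,1)$ are disjoint. They lie in the
annuli on which $\psi_{k+10}$ or $\psi_{k+4}$, respectively, equals $1$.

Let $j^1,j^2$ be the marks of $F,G$, and put
\[
f_{1,y}=\phi\sum_kF_k(y)P^{\chi_1}_{k,j^1_k(y)},\qquad
f_{2,y}=\phi\sum_kG_k(y)P^{\chi_2}_{k,j^2_k(y)} .
\]
Let $j(\ell)=0$ if $p\le2$, and $j(\ell)=\ell$ if $p>2$. Consider
$(\ell,k_1,k_2)\in\mathcal D$ with $F_{k_1}(y)G_{k_2}(y)\ne0$, and lattice points
$\mu\in2^\ell\supp\chi_0$, $\nu\in2^{k_2}\supp\chi_2$. The pair $(\mu,\nu)$
determines the triple. Also $|\mu-\nu-2^{k_1+10}e_1|\le20\cdot2^{k_1}$, so that
$\chi_1(2^{-k_1}(\mu-\nu))=1$. Define
\begin{multline*}
c_y(\mu-\nu,\nu)=2^{k_1m}\chi_0(2^{-\ell}\mu)\\
\times\exp i\big(2^{-\ell-j(\ell)}|\mu|^2-2^{-k_1-j^1_{k_1}(y)}|\mu-\nu|^2
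-2^{-k_2-j^2_{k_2}(y)}|\nu|^2\big),
\end{multline*}
and let $c_y=0$ at all other pairs. The symbols
\[
\sigma_y(\xi_1,\xi_2)=\sum_{\nu_1,\nu_2}c_y(\nu_1,\nu_2)
\varphi(\xi_1-\nu_1)\varphi(\xi_2-\nu_2)
\]
lie in a fixed bounded subset of $BS^m_{0,0}$. The phases of the inputs cancel,
and we obtain
\begin{equation}\label{out}
T_{\sigma_y}(f_{1,y},f_{2,y})=\phi^2\sum_{(\ell,k_1,k_2)\in\mathcal D}
\kappa_{k_2}2^{\ell n+k_1(m-n)}F_{k_1}(y)G_{k_2}(y)P^{\chi_0}_{\ell,j(\ell)},
\end{equation}
where $\kappa_k=2^{-kn}\sum_\nu\chi_2(2^{-k}\nu)\approx1$.

For $R\ge1$, put
\[
f_i=\sum_yf_{i,y}(\cdot-Ry),\qquad
\sigma(x,\xi_1,\xi_2)=\sum_y\phi(x-Ry)\sigma_y(\xi_1,\xi_2).
\]
These symbols are bounded in $BS^m_{0,0}$ independently of $F$, $G$ and $R$. Let
$R\to\infty$. The $L^u$ quasi-norm of a finite sum of translates by the vectors
$Ry$ tends to the $\ell^u$ quasi-norm of the individual quasi-norms. By Lemma
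\ref{chirp}, the limits of $\|f_1\|_{B_1(\theta)}$ and $\|f_2\|_{B_2(\theta)}$
are therefore comparable to $N_1(F;\theta)$ and $N_2(G;\theta)$.

The cross terms in $T_\sigma(f_1,f_2)$ form a finite linear combination, with
coefficients bounded in $R$, of the functions
$e^{i\mu\cdot x}\phi(x-Ry)\phi(x-Ry_1)\phi(x-Ry_2)$ with $y,y_1,y_2$ not all
equal. They tend to $0$ in $B^s_{p,q}$. To the other terms we apply \eqref{out}
and Lemma \ref{chirp} with $\phi^3$ in place of $\phi$. Since
$2^{\ell s}\|\phi^3P^{\chi_0}_{\ell,j(\ell)}\|_{L^p}\approx2^{\ell b}$, the limit
of $\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}$ is comparable to $\Lambda(F,G)$. The lemma
now follows from \eqref{KP}.
\end{proof}

Part (1) of the last lemma is a sequence version of the refined Sobolev
inequalities of Bahouri--Cohen \cite{BC} and Chamorro--Lemari\'e-Rieusset
\cite{CL}; see also \cite{BKO}.

\begin{lem}\label{lor}
Let $\lambda\ne0$, $0<u^\pm,v^\pm\le\infty$ and $u^+\ne u^-$. Put
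$2/u=1/u^++1/u^-$, $2/v=1/v^++1/v^-$ and, for an array $F$,
\[
X=\prod_\pm\|2^{\pm\lambda k}F_k\|^{1/2}_{\ell^{v^\pm}(\ell^{u^\pm})}.
\]
\begin{enumerate}
\item We have $\|\sum_kF_k\|_{u,v}\lesssim X$.
\item Let $0<p,q,r,t\le\infty$ satisfy $p<u^\pm$, $1/p=1/u+1/r$ and
$1/q\le1/v+1/t$. Then $\|F_kg\|_{\ell^q(\ell^p)}\lesssim X\|g\|_{r,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $X<\infty$. Divide the indices of the nonzero rows into the sets
\[
I_\mu=\{k:4^\mu\le\|F_k\|_{u^+}/\|F_k\|_{u^-}<4^{\mu+1}\},\qquad\mu\in\Z.
\]
With $c_k=(\|F_k\|_{u^+}\|F_k\|_{u^-})^{1/2}$, we have
$\|F_k\|_{u^\pm}\approx2^{\pm\mu}c_k$ on $I_\mu$. Put
$A^\pm_\mu=\sup_{k\in I_\mu}2^{\pm\lambda k}\|F_k\|_{u^\pm}$ and
$A_\mu=(A^+_\mu A^-_\mu)^{1/2}$. H\"older's inequality gives
$\|A_\mu\|_{\ell^v}\le X$. On $I_\mu$ we have
$c_k\lesssim\min_\pm2^{\mp(\lambda k+\mu)}A^\pm_\mu$, so \eqref{geo} gives
\[
\|c_k\|_{\ell^\tau(I_\mu)}\lesssim A_\mu\qquad\text{for every }\tau>0 .
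\]
Thus $\|\sum_{k\in I_\mu}F_k\|_{u^\pm}\lesssim2^{\pm\mu}A_\mu$, and (1) follows
from \eqref{Jm}.

For (2), put $1/r^\pm=1/p-1/u^\pm$ and
$K_\mu=\inf_{g=g^++g^-}\sum_\pm2^{\pm\mu}\|g^\pm\|_{r^\pm}$. Then
$\|F_kg\|_p\lesssim c_kK_\mu$ on $I_\mu$. Hence
$\|F_kg\|_{\ell^q(\ell^p)}\lesssim\|A_\mu K_\mu\|_{\ell^q}\le X\|K_\mu\|_{\ell^t}$,
and we apply \eqref{Km}.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{main1}}\label{sec4}

Let $f_1,f_2\in\Sh$ be nonzero, and let $F,G$ be the arrays of Lemma \ref{upper}.
Put
\[
X_i(\theta)=\|f_i\|_{B_i(0)}^{1-\theta}\|f_i\|_{B_i(1)}^\theta .
\]
H\"older's inequality gives $\|f_i\|_{B_i(\theta)}\le X_i(\theta)$. Moreover,
$X_1(\theta)X_2(\theta)$ is at most the right side of \eqref{KP}. By \eqref{up2}
and symmetry, it suffices to bound $\Lambda_{\HH}(F,G)$, respectively
$\Lambda_{\HL}(F,G)$, by $CX_1(\theta)X_2(\theta)$ when (HH), respectively (HL),
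holds at $\theta$.

We fix such a $\theta$ and omit it from the notation. Put $F^*_k=2^{ka_1}F_k$ and
$G^*_k=2^{ka_2}G_k$. By \eqref{up1},
\begin{equation}\label{near}
\|2^{h\lambda_1k}F^*_k\|_{\ell^{q_1(\theta+h)}(\ell^{p_1(\theta+h)})}
\lesssim X_1(\theta+h)
\end{equation}
for $h=0$, and for all small $|h|$ if $\theta$ is $1$-regular. The same is true
of $G^*$ with the index $2$. Note that $X_i(\theta+h)X_i(\theta-h)=X_i^2$.

We first claim that, uniformly in $d\in\N_0$,
\begin{equation}\label{diag}
\|F^*_kG^*_{k-d}\|_{\ell^\tau(\ell^p)}\lesssim X_1X_2
\quad\text{if }\ \frac1\tau\le\frac1{q_1}+\frac1{q_2}
\ \text{ or $\theta$ is not resonant}.
\end{equation}
In the first case this is H\"older's inequality, because $\gamma\ge0$. In the
second case there is a small vector $(h_1,h_2)$ such that
$\lambda:=h_1\lambda_1+h_2\lambda_2\ne0$, and such that
$h_1\delta_1+h_2\delta_2=0$ if $\gamma=0$. We can take $h_i=0$ when $\theta$ is
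not $i$-regular. Then $1/p_1(\theta\pm h_1)+1/p_2(\theta\pm h_2)\ge1/p$, so
\[
\|F^*_kG^*_{k-d}\|_p\lesssim\min_\pm2^{\mp\lambda k}2^{\pm h_2\lambda_2d}
X_1(\theta\pm h_1)X_2(\theta\pm h_2).
\]
Now \eqref{geo} proves the claim. This way of balancing the two products is in
the spirit of Bourgain--Li \cite{BoL}.

\medskip\noindent
\emph{Estimate for $\Lambda_{\HH}$.}
Put $P_k=F^*_kG^*_k$ and $\varepsilon=a_1+a_2-m-\max\{b,-n\}\ge0$. Then
\[
H^{\HH}_\ell=2^{\ell\min\{b+n,0\}}\sum_{k\ge\ell}
2^{-(k-\ell)\max\{b+n,0\}}2^{-\varepsilon k}P_k .
\]
If $\varepsilon>0$, then $\|H^{\HH}_\ell\|_p\lesssim2^{-\varepsilon\ell}X_1X_2$,
which is enough. Let $\varepsilon=0$. If $b>-n$, then
$\Lambda_{\HH}\lesssim\|P_k\|_{\ell^q(\ell^p)}$, and we use (a) and \eqref{diag}.

If $b\le-n$, then $\Lambda_{\HH}\lesssim\|\sum_kP_k\|_p$, where (c) is used when
$b=-n$. When $\theta$ is not resonant or $\lambda_1=\lambda_2=0$, we apply
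\eqref{diag} with $\tau=\min\{1,p\}$; in the latter case (b) allows this.
Otherwise $\theta$ is resonant and, say, $\lambda_1\ne0$. Then $\delta_1\ne0$ and
$\gamma=0$. By \eqref{near} and H\"older's inequality, Lemma \ref{lor} (1)
applies to $P$ with $X\lesssim X_1X_2$ and
\[
\lambda=h\lambda_1,\qquad 1/u^\pm=1/p\pm h\delta_1,\qquad
1/v^\pm=1/q_1(\theta\pm h)+1/q_2 .
\]
It gives $\|\sum_kP_k\|_{p,v}\lesssim X_1X_2$ with $1/v=1/q_1+1/q_2$. This
suffices, since $v\le p$ by (a).

\medskip\noindent
\emph{Estimate for $\Lambda_{\HL}$.}
Put $\varepsilon=a_1+\min\{a_2,0\}-m-b\ge0$. H\"older's inequality gives
$\|H^{\HL}_\ell\|_p\lesssim(1+\ell)^C2^{-\varepsilon\ell}X_1X_2$, so we may
assume $\varepsilon=0$. If $a_2<0$, then
$H^{\HL}_\ell=\sum_{d\ge0}2^{da_2}F^*_\ell G^*_{\ell-d}$, and we use (a) and
\eqref{diag}.

From now on let $a_2\ge0$. Then $H^{\HL}_\ell\le F^*_\ell g$ with $g=\sum_kG_k$.
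Put $t_*=t$ if $t>0$, and $t_*=\min\{r,q\}$ if $t=0$. Condition (d) remains true
with $t_*$ in place of $t$. We shall prove
\begin{equation}\label{two}
\|g\|_{r,t_*}\lesssim X_2,\qquad
\|F^*_\ell g\|_{\ell^q(\ell^p)}\lesssim X_1\|g\|_{r,t_*}.
\end{equation}
Observe that $r=\infty$ forces $p_2=\infty$ by (c), and then $t=\infty$.

For the first estimate we begin with
\begin{equation}\label{gr}
\|g\|_r\lesssim X_2\qquad\text{if $a_2>0$, or if $a_2=\lambda_2=0$ and $q_2\le1$}.
\end{equation}
For $a_2>0$ this is a geometric series. In the other case $q_2\le\min\{1,r\}$ and
$p_2\le r$, so $\|g\|_r^{q_2}\le\sum_k\|G_k\|_{p_2}^{q_2}$. There are now three
cases.

(i) Let $t=0$. If $a_2$ vanishes at an interior point of $\Sigma$, then by
concavity it vanishes near that point. So \eqref{gr} is valid at all points near
$\theta$, and $1/r$ is affine and nonconstant there. We use \eqref{gr} at
$\theta\pm h$ and then \eqref{GN}.

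(ii) Let $a_2=0$ and $\lambda_2\ne0$, so that $r=p_2$ and $G^*=G$. If
$\delta_2=0$, then $t=p_2$, and we use \eqref{near} and \eqref{geo}. If
$\delta_2\ne0$, then $t=q_2$, and we use \eqref{near} and Lemma \ref{lor} (1).

(iii) In all other cases \eqref{gr} applies, by (c), and it suffices when $t=r$.
If $t\ne r$, then $a_2=\lambda_2=0$, $\delta_2\ne0$ and $t=q_2<p_2=r$. Here $1/r$
has a nonzero derivative, so $\theta$ is not interior to $\Sigma$. As $a_2$
vanishes near $\theta$, this forces $q_2=1$, and so $1<p_2<\infty$. The space
$\ell^{p_2,1}$ is then normable. Hence \eqref{GN} and H\"older's inequality give
\[
\|g\|_{p_2,1}\lesssim\sum_k
\big(\|G_k\|_{p_2(\theta+h)}\|G_k\|_{p_2(\theta-h)}\big)^{1/2}\lesssim X_2 .
\]

We turn to the second estimate in \eqref{two}. From $\gamma\ge0$ and (c) we have
$1/p\le1/p_1+1/r$. Suppose that this inequality is strict, or that it is an
equality and $\delta_1=0$. In the latter case $t_*\le r$ by (d). In both cases,
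multiplication by $g$ maps $\ell^u$ to $\ell^p$ with norm
$\lesssim\|g\|_{r,t_*}$, for $1/u=1/p_1+h\delta_1$ and small $|h|$. If
$\lambda_1=0$, we take $h=0$ and use (b). If $\lambda_1\ne0$, we get
\[
\|F^*_\ell g\|_p\lesssim\|g\|_{r,t_*}\min_\pm2^{\mp h\lambda_1\ell}X_1(\theta\pm h)
\]
and use \eqref{geo}.

It remains to consider $1/p=1/p_1+1/r$ with $\delta_1\ne0$. H\"older's inequality
in Lorentz spaces and \eqref{GN} give
\[
\|F^*_\ell g\|_p\lesssim\|F^*_\ell\|_{p_1,p}\|g\|_{r,\infty}\lesssim
\big(\|F^*_\ell\|_{p_1(\theta+h)}\|F^*_\ell\|_{p_1(\theta-h)}\big)^{1/2}\|g\|_{r,t_*}.
\]
By \eqref{near}, this suffices if $q_1\le q$. If $q_1>q$, then $\lambda_1\ne0$ by
(b). Also $t_*<\infty$ by (d), so $r<\infty$ and $p<p_1(\theta\pm h)$ for small
$h$. Lemma \ref{lor} (2) and (d) then give the estimate. Theorem \ref{main1} is
proved. \qed

%=====================================================================
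\section{Proof of Theorem \ref{main2}}\label{sec5}

Assume that \eqref{KP} holds for $BS^m_{0,0}$. By symmetry, it is enough to treat
(HL) and (HH). In these two cases we put, respectively,
\[
(\Lambda,\rho)=(\Lambda_{\HL},\,m+b),\qquad
(\Lambda,\rho)=(\Lambda_{\HH},\,m+\max\{b,-n\}).
\]
The case $\Lambda=\Lambda_{\HH}$, $b\le-n$ will be called \emph{exceptional}.

We first locate the point $\theta$ by amplifying test arrays. Then we verify the
conditions at that point.

\medskip\noindent
\emph{Step 1: amplification.}
Let $W=(F,G)$ be a pair of marked arrays with $\Lambda(F,G)>0$. Let $E_W$ be the
affine function on $[0,1]$ with
\[
E_W(\vt)=\log_2\frac{N_1(F;\vt)N_2(G;\vt)}{\Lambda(F,G)},\qquad\vt=0,1 .
\]
Call an affine function $e$ a \emph{move} if, for every $W$ and every
$\varepsilon>0$, there is $W'$ with $E_{W'}\le E_W+e+\varepsilon$. Sums of moves
are moves. By Lemma \ref{lower} there is a constant $C_0$ such that
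\begin{equation}\label{amp}
\max_{[0,1]}(E_W+e)\ge-C_0\qquad\text{for all $W$ and all moves $e$}.
\end{equation}

Let $\epsilon_1,\epsilon_2\in\{0,1\}$, and put
$\bar a_i=s_i-n/2-\epsilon_i(n/p_i-n/2)$. Thus $a_i$ is the minimum of the two
affine functions $\bar a_i$. We use two operations.
\begin{itemize}
\item $S^R$ sends row $k$ to row $k+R$. It raises the marks of $F$ by
$\epsilon_1R$ and those of $G$ by $\epsilon_2R$. It multiplies $N_i$ by
$2^{R\bar a_i}$.
\item $D^M$ replaces the pair by the sum of $M$ widely separated translates in
$y$. It multiplies $N_i$ by $M^{1/p_i}$ and $\Lambda$ by $M^{1/p}$.
\end{itemize}
If $H$ and $H'$ are the arrays formed from $(F,G)$ and $(S^RF,S^RG)$ as in
Section \ref{sec2}, then
\begin{equation}\label{shift}
H'_\ell\ge2^{R\rho}H_\ell\ \text{ in the exceptional case},\qquad
H'_{\ell+R}=2^{R\rho}H_\ell\ \text{ otherwise}.
\end{equation}
In the following list, $R$ exceeds the indices of all nonzero rows of $F$ and $G$.

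\smallskip
(M1) The functions $\gamma$ and $\bar a_1+\bar a_2-\rho$ are moves: use
$(D^2F,D^2G)$ and $(S^1F,S^1G)$. For $\Lambda_{\HL}$, so is $\bar a_1-\rho$: use
$(S^1F,G)$.

\smallskip
(M2) Suppose that $\bar a_1+\bar a_2\equiv\rho$ and $\bar a_i'=c(1/p_i)'$,
$i=1,2$, where $c\gamma\equiv0$. Then $1/q_1+1/q_2-1/p$ is a move in the
exceptional case, and $1/q_1+1/q_2-1/q$ is a move otherwise.

Indeed, the numbers $w_i=2^{R(\bar a_i-c/p_i)}$ are independent of $\vt$, and
$w_1w_2=2^{R(\rho-c/p)}$. Choose positive integers $M,M'$ with $M'/M$ close to
$2^{-cR}$, taking $M=M'=1$ if $c=0$. The pair $(D^MF,D^MG)$ has the same function
$E$ as $W$, because $M=1$ or $\gamma\equiv0$. Add to it a distant translate of
\[
(w_1^{-1}D^{M'}S^RF,\ w_2^{-1}D^{M'}S^RG).
\]
The two pairs occupy different rows. Up to factors arbitrarily close to $1$, the
addition multiplies $N_i$ by $2^{1/q_i}$. By \eqref{shift}, it multiplies
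$\Lambda$ by at least $2^{1/p}$ in the exceptional case, and by at least
$2^{1/q}$ otherwise.

If $c=0$ in the exceptional case, we may omit the translation. Then $\Lambda$ is
at least doubled, so $1/q_1+1/q_2-1$ is a move as well.

\smallskip
(M3) Let $\Lambda=\Lambda_{\HL}$ and $\bar a_1\equiv\rho$. Then $1/q_1-1/q$ is a
move: use $(F+2^{-R\rho}S^RF,\,G)$. If also $\bar a_2\equiv0$, then $1/q_2-1$ and
$1/p_1+1/q_2-1/p$ are moves. For these, use
\[
(S^RF,\ G+S^RG)\quad\text{and}\quad(S^R(F+F^\flat),\ G+S^RG^\flat),
\]
where $(F^\flat,G^\flat)$ is a distant translate of $(F,G)$.

\smallskip
Let $\Gamma$ be the finite set of moves supplied by (M1)--(M3) for the four
choices of $(\epsilon_1,\epsilon_2)$, and put
\[
J=\{\theta\in[0,1]:e(\theta)\ge0\text{ for all }e\in\Gamma\}.
\]
If $J$ were empty, the minimax theorem would give a convex combination of
elements of $\Gamma$ that is negative on $[0,1]$. We could take its coefficients
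rational, and its large multiples would then contradict \eqref{amp}. So $J$ is a
nonempty closed interval. By (M1), the first two inequalities of (HL),
respectively (HH), hold on $J$. Only the requirements in the case of equality
remain to be checked.

\medskip\noindent
\emph{Step 2: $J$ has positive length.}
Choose $\theta\in J$ that is $1$- and $2$-regular. We also require that each of
the finitely many affine functions $\gamma$, $\bar a_2$, $\bar a_1-\rho$,
$\bar a_1+\bar a_2-\rho$ is either nonzero at $\theta$ or identically zero. Take
$\bar a_i$ equal to $a_i$ near $\theta$.

Then (M2) gives (HH)(a), (HH)(b) and (HL)(a), while (M3) gives (HL)(b) and
(HL)(c). In (HL)(d) we have $\bar a_1\equiv\rho$, so $\lambda_1=0$ and
$q_1\le q$. Also $a_2>0$ or $a_2=\lambda_2=0$, and either alternative implies
$t\le r$. Thus (HL)(d) holds.

For (HH)(c), let $F$ and $G$ have the single entry $1$ at $(k,0)$, with marks
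$\epsilon_1k$ and $\epsilon_2k$. If $b=-n$, then
\begin{equation}\label{single}
E_W=k(\bar a_1+\bar a_2-\rho)-q^{-1}\log_2(k+1).
\end{equation}
The first term vanishes identically, so \eqref{amp} forces $q=\infty$.

\medskip\noindent
\emph{Step 3: $J=\{\theta\}$.}
We claim that $E_W(\theta)$ is bounded below, uniformly in $W$. Suppose that the
slope $E_W'$ is nonnegative; the other case is symmetric. If $\theta=1$, the
claim is \eqref{amp} with $e=0$. If $\theta<1$, some $e\in\Gamma$ has
$e(\theta)=0$ and $e'<0$. Choose $N\in\N_0$ with $|E_W'+Ne'|\le|e'|$. Applying
\eqref{amp} to $Ne$, we get $E_W(\theta)\ge-C_0-|e'|$. We have thus shown that
\begin{equation}\label{mult}
\Lambda(F,G)\lesssim\cN_1(F)\,\cN_2(G),\qquad
\cN_i=N_i(\cdot\,;0)^{1-\theta}N_i(\cdot\,;1)^\theta .
\end{equation}

From now on, exponents without an argument are evaluated at $\theta$. Note that
$\cN_i$ does not change if $N_i(\cdot\,;\vt)$ is multiplied by
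$2^{(\vt-\theta)A}$ with $A\in\R$.

Let $(u_\nu)$ be a finite family of nonzero, nonnegative, finitely supported
functions on $\Z^n$, and let $k_\nu$ be distinct integers. To \emph{place} the
$u_\nu$ at the \emph{levels} $k_\nu$, as the $i$th argument, means to form the
array whose row $R+k_\nu$ is $2^{-(R+k_\nu)a_i}u_\nu$ and whose other rows vanish.

\begin{lem}\label{place}
For every sufficiently large integer $R$, this array $F$ can be marked so that
the following hold.
\begin{enumerate}
\item If $\theta$ is not $i$-regular, then
$\cN_i(F)=\|u_\nu\|_{\ell^{q_i}(\ell^{p_i})}$.
\item If $\theta$ is $i$-regular, then $\cN_i(F)=A(0)^{1-\theta}A(1)^\theta$, where
\[
A(\vt)=\|2^{(\vt-\theta)\lambda_ik_\nu}u_\nu\|_{\ell^{q_i(\vt)}(\ell^{p_i(\vt)})}.
\]
\end{enumerate}
In particular, $\cN_i(F)\lesssim\|u_\nu\|_{\ell^{q_i}(\ell^{p_i})}$ if the family
has one member and $\delta_i=0$. The same bound holds if
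$u_\nu=|Y_\nu|^{-1/p_i}1_{Y_\nu}$ and $\lambda_ik_\nu+\delta_i\log_2|Y_\nu|$ is
independent of $\nu$ up to a bounded error.
\end{lem}

\begin{proof}
If $\theta$ is $i$-regular or $\theta\in\{0,1\}$, give row $k$ the mark
$\epsilon_ik$, where $\bar a_i(\theta)=a_i(\theta)$. The stated formulas are then
immediate.

Otherwise $0<\theta<1$, $p_i=2$ and $\delta:=(1/p_i)'\ne0$. Normalize
$\|u_\nu\|_{\ell^{q_i}(\ell^2)}=1$ and put $\eta=(1/q_i)'$. On $\supp u_\nu$,
define
\[
v_\nu(y)=2\delta\log_2\frac{u_\nu(y)}{\|u_\nu\|_2}+q_i\eta\log_2\|u_\nu\|_2 ,
\]
omitting the last term if $\eta=0$. Then, on $\supp u_\nu$,
\[
2^{(\vt-\theta)v_\nu}u_\nu=(u_\nu/\|u_\nu\|_2)^{2/p_i(\vt)}
\|u_\nu\|_2^{q_i/q_i(\vt)},
\]
where $q_i/q_i(\vt)=1$ if $\eta=0$. This family has quasi-norm $1$ in
$\ell^{q_i(\vt)}(\ell^{p_i(\vt)})$. Choose the marks
\[
j_{R+k_\nu}(y)=\frac R2+\frac{k_\nu s_i'-v_\nu(y)}{n\delta},
\]
which lie in $[0,R+k_\nu]$ for large $R$. They give
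$N_i(F;\vt)=2^{(\vt-\theta)R(s_i'-n\delta/2)}$, and so $\cN_i(F)=1$.

The last two assertions follow from (1) and (2). For the second one, note that in
the regular case $\|u_\nu\|_{p_i(\vt)}=|Y_\nu|^{(\vt-\theta)\delta_i}$.
\end{proof}

We now test \eqref{mult}. Below, $\nu=1,\dots,K$, and all implicit constants are
independent of $K$.

\medskip\noindent
\emph{Conditions {\rm(HH)(a)--(c)} and {\rm(HL)(a)}.}
Here $a_1+a_2=\rho$. Let $\theta$ be resonant with constant $c$. Take disjoint
sets $Y_\nu$ with $|Y_\nu|=\lceil2^{|c|K-c\nu}\rceil$. For $i=1,2$, place
$|Y_\nu|^{-1/p_i}1_{Y_\nu}$ at level $\nu$, with the same $R$ in both arguments.
By Lemma \ref{place}, the right side of \eqref{mult} is
$\lesssim K^{1/q_1+1/q_2}$.

The product of the two functions at level $\nu$ has $\ell^p$ quasi-norm
$|Y_\nu|^{-\gamma}=1$. Hence $\Lambda\ge K^{1/p}$ in the exceptional case, as the
row $\ell=0$ shows, and $\Lambda\ge K^{1/q}$ otherwise. Letting $K\to\infty$, we
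get both conditions (a).

If $\lambda_1=\lambda_2=0$ in the exceptional case, take all $Y_\nu=\{0\}$
instead. Then $\Lambda\ge K$, which gives (HH)(b). Finally, (HH)(c) follows by
evaluating \eqref{single} at $\theta$, with $\bar a_i(\theta)=a_i(\theta)$.

\medskip\noindent
\emph{Conditions {\rm(HL)(b)} and {\rm(c)}.}
For the rest of the proof, $a_1=\rho$ and $a_2\ge0$. We always obtain $F$ by
placing functions $u_\nu$ with $R$ so large that the rows of $F$ come after those
of $G$. Thus
\[
\Lambda(F,G)=\Big\|u_\nu\sum_kG_k\Big\|_{\ell^q(\ell^p)}.
\]
If $\lambda_1=0$, let $G$ have the single entry $1$ at $(0,0)$, and place
$1_{\{0\}}$ at $K$ levels to get $F$. This gives $K^{1/q}\lesssim K^{1/q_1}$,
which is (b).

If $a_2=\lambda_2=0$, obtain $G$ by placing $1_{\{y_\nu\}}$ at level $\nu$.
Obtain $F$ by placing the $\ell^{p_1}$-normalized indicator of
$\{y_1,\dots,y_K\}$ at one level. Equal points $y_\nu$ give
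$K\lesssim K^{1/q_2}$, and distinct points give
$K^{1/p-1/p_1}\lesssim K^{1/q_2}$. This proves (c).

\medskip\noindent
\emph{Condition {\rm(HL)(d)}.}
We may assume $t>0$ and $1/p=1/p_1+1/r$. Fix a positive integer $L$ such that
$L\ge|\lambda_i/\delta_i|$ whenever $\delta_i\ne0$. Take disjoint sets $Y_\nu$
with $|Y_\nu|=2^{\mu_\nu}$, where $\mu_\nu=\mu_0+L\nu$ and the integer $\mu_0$ is
large in terms of $K$. We claim that there is a marked array $G$ with
\begin{equation}\label{claim}
\sum_kG_k=g:=\sum_\nu|Y_\nu|^{-1/r}1_{Y_\nu},\qquad\cN_2(G)\lesssim K^{1/t}.
\end{equation}

Assume this for the moment. If $\delta_1=0$, obtain $F$ by placing
$\sum_\nu|Y_\nu|^{-1/p_1}1_{Y_\nu}$ at one level. Then \eqref{mult} gives
$K^{1/p}\lesssim K^{1/p_1+1/t}$, that is, $t\le r$. If $\delta_1\ne0$ and
$\lambda_1=0$, then (d) follows from (b). If $\lambda_1\delta_1\ne0$, place
$|Y_\nu|^{-1/p_1}1_{Y_\nu}$ at the distinct levels
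$\lfloor-\delta_1L\nu/\lambda_1\rfloor$. Then $K^{1/q}\lesssim K^{1/q_1+1/t}$, as
required.

It remains to prove \eqref{claim}. Three cases are direct.
\begin{itemize}
\item Let $a_2>0$. Since $t>0$, either $\theta\in\{0,1\}$ or $p_2$ is constant,
and $t=r=p_2$. Take $G_0=g$ and no other rows.
\item Let $a_2=0$, $\delta_2=0$ and $r=p_2$. Then $t=p_2$. Place $g$ at one level.
\item Let $a_2=0$ and $\lambda_2\delta_2\ne0$. Then $r=p_2$ and $t=q_2$. Place
$|Y_\nu|^{-1/r}1_{Y_\nu}$ at level $\lfloor-\delta_2L\nu/\lambda_2\rfloor$.
\end{itemize}

In the remaining case $a_2=\lambda_2=0$, and either $\delta_2\ne0$ or
$r=q_2>p_2$. Thus $t=q_2$, and $q_2\le1$ by (c). We shall choose
$\alpha_\nu,\beta_\nu,\zeta_\nu\in\N_0$ with $\alpha_\nu+\beta_\nu=\mu_\nu$ and
\begin{equation}\label{rule}
\alpha_\nu=0\text{ unless }p_2=r,\quad\beta_\nu=0\text{ unless }q_2=r,\quad
\zeta_\nu=0\text{ unless }q_2=1 .
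\end{equation}
Divide $Y_\nu$ into $2^{\beta_\nu}$ sets $Y$ of size $2^{\alpha_\nu}$. Take
$2^{\zeta_\nu}$ copies of each function $2^{-\zeta_\nu}|Y_\nu|^{-1/r}1_Y$, and
place all of these functions at distinct levels. The resulting array has
$\sum_kG_k=g$. Put $\eta=(1/q_2)'$. By \eqref{rule}, the functions coming from
$Y_\nu$ have $\ell^{q_2(\vt)}(\ell^{p_2(\vt)})$ quasi-norm
\[
2^{\alpha_\nu(1/p_2(\vt)-1/r)+\beta_\nu(1/q_2(\vt)-1/r)+\zeta_\nu(1/q_2(\vt)-1)}
=2^{(\vt-\theta)\omega_\nu},
\]
where $\omega_\nu=\alpha_\nu(1/p_2)'+(\beta_\nu+\zeta_\nu)\eta$.

If $\theta$ is not $2$-regular, then $r=q_2$. We take $\alpha_\nu=\zeta_\nu=0$
and apply Lemma \ref{place} (1). If $\theta$ is $2$-regular, then by Lemma
\ref{place} (2) it suffices to make $\omega_\nu$ independent of $\nu$ up to a
bounded error.

When $q_2=1$ and $\eta\ne0$, this is done by the choice of $\zeta_\nu$, for any
admissible $\alpha_\nu,\beta_\nu$. Otherwise $\theta$ is interior to $\Sigma$,
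and $1/r=\min\{1/p_2,1/q_2\}$ near $\theta$. Since $t>0$, this function has
either zero derivative or a corner at $\theta$. If the derivative is zero, then
$r=q_2$ and $\eta=0$, because the case $\delta_2=0$, $r=p_2$ has been excluded.
We then take $\alpha_\nu=\zeta_\nu=0$. At a corner, $p_2=q_2=r$ and
$\delta_2\ne\eta$. We then take
\[
\zeta_\nu=0,\qquad
\alpha_\nu=\Big\lfloor\frac{\mu_0}2-\frac{\eta L\nu}{\delta_2-\eta}\Big\rfloor,
\]
and $0\le\alpha_\nu\le\mu_\nu$ for large $\mu_0$. This proves \eqref{claim}, and
with it Theorem \ref{main2}. \qed

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $a_i=s_i-n/2$, $b=s-n/2$ and $a_1+a_2\equiv m+b$. So (HL) holds where
$a_2<0$ and fails where $a_2>0$. If $\min a_2=0$, then $\lambda_1=\lambda_2=0$ at
every zero of $a_2$. There (b) and (c) would give $1/q_1+1/q_2\ge1/q+1$, contrary
to \eqref{old}. Hence (HL) holds somewhere exactly when $\min s_2<n/2$. Condition
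(LH) is symmetric.

Condition (HH) holds if $s>-n/2$ and fails if $s<-n/2$. For $s=-n/2$ it requires
$q=\infty$, so that $q_1\equiv q_2\equiv\infty$. Since $p<\infty$, it then holds
exactly at the points that are not resonant. The endpoints are always resonant.
At an interior point, $(\lambda_1,\lambda_2)=(s_1',-s_1')$, and either $\gamma>0$,
or $\gamma\equiv0$ and $\delta_2=-\delta_1$. Thus a non-resonant point exists if
and only if $s_1'\ne0$ and either $\gamma\not\equiv0$ or $p_1$ is constant.
\end{proof}

%=====================================================================
\end{document}
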